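\documentclass[reqno]{amsart}
\usepackage{bm,amssymb}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\half}{{\textstyle\frac{1}{2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vk}{\bm{k}}
\newcommand{\vell}{\bm{\ell}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vn}{\bm{n}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

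\begin{document}

\title{Aligned null directions of generic vacuum spacetimes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A generic Weyl tensor in dimension $N\geq5$ has no aligned null
  direction. We ask whether this remains true at every point of a
  generic solution of the Einstein vacuum equations, and show that the
  answer changes at $N=7$. For $N\geq 7$, the maximal development of
  generic asymptotically flat data has no aligned direction, real or
  complex, at any point. For $N=6$ it has aligned directions along a
  non-empty one-dimensional submanifold, and for $N=5$ on a non-empty
  three-dimensional set. The result for $N\geq7$ also holds for data
  without symmetries on a closed manifold, with any cosmological
  constant. The proof combines a transversality theorem for the
  curvature of vacuum spacetimes with a study of the variety of aligned
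  Weyl tensors, whose codimension and degree we compute.
\end{abstract}

\maketitle

\section{Introduction.}
We consider the existence of aligned null directions in solutions of
the Einstein vacuum equations. In four dimensions every non-zero Weyl
tensor has four principal null directions, counted with multiplicity.
Alignment extends this notion to any dimension $N$, and is the basis of
the higher-dimensional classification of the Weyl tensor
\cite{cmpp,mcpp,milson}. For $N\geq5$ the alignment equations are
over-determined. The theorem of \cite{mcpp} and
\cite[Section 5]{milson} states that the complex Weyl tensors with no
aligned direction form a dense open set.

For this reason the absence of aligned directions, called type G, is
regarded as the generic situation in higher dimensions \cite{opp}. Later
work has refined the classification of the aligned types \cite{chow}
and has determined the types of many exact solutions. Some of these,
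such as the black ring, have aligned directions on one open region and
none on another \cite{ring}. The genericity theorem, however, concerns
one tensor at one point. A spacetime carries an $N$-parameter family of
Weyl tensors, and the field equations prevent us from varying that
family freely. The theorem therefore does not tell us whether a generic
solution is of type G.

In this paper we settle the question for asymptotically flat data in
every dimension $N\geq 5$. We prove that \emph{the maximal development
of generic asymptotically flat vacuum data is of type G at every point
if and only if $N\geq7$} (Theorem \ref{thm:main}). Here generic means
belonging to a residual subset of the solutions of the constraint
equations. For $N\geq7$ we prove more: the matrix $C_{0i0j}$, whose
vanishing defines alignment, has nullity less than $2\sqrt{N}$ in every
null frame at every point. For $N=5,6$ we describe the set where aligned
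directions occur, and show that it is non-empty for a dense open set of
data. We also treat closed Cauchy surfaces.

There are two ingredients. The first sharpens the pointwise theorem.
The aligned Weyl tensors form an irreducible variety of codimension
exactly $\half(N-1)(N-4)$, whose degree we find and whose generic
element has a single aligned direction (Theorem \ref{thm:variety}). The
second is that the Weyl tensor of a generic vacuum spacetime is
everywhere transverse to any given Lorentz-invariant submanifold
(Theorem \ref{thm:transverse}).

Transversality was applied to the curvature of generic Lorentz metrics,
with no field equations imposed, by Rendall \cite{rendall} and Larsson
\cite{larsson}. The closest result for vacuum solutions that we know is
that of Beig, Chru\'sciel and Schoen \cite{bcs}, who proved that local
Killing vectors are non-generic. Like them, we perturb the data near a
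point and then restore the constraints. For the latter step we use the
method of Fischer and Marsden \cite{fm} and of Corvino and Schoen
\cite{cs}.

\section{Alignment.}
We follow the conventions of \cite{milson}. Let $V$ be a real vector
space of dimension $N\geq5$ with a Lorentz inner product $\eta$. In a
null frame $\vell=\vm_0$, $\vn=\vm_1$, $\vm_2,\ldots,\vm_{N-1}$, the only
non-zero products are $\vell\cdot\vn=\vm_i\cdot\vm_i=1$, where
$2\leq i\leq N-1$. The boost weight of a frame component is its number
of indices $0$ minus its number of indices $1$. We write $\cW$ for the
space of real, trace-free tensors with the Riemann symmetries, and
$\cW_\Cset$ for its complexification. Both are irreducible under the
Lorentz group. The complex null directions form a smooth quadric $Q$ of
dimension $N-2$, whose real points form a sphere.

For $C\in\cW_\Cset$ and a null vector $\vk$, the form
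$C(\vk,\cdot,\vk,\cdot)$ descends to a trace-free symmetric form
$\Omega_C(\vk)$ on $\vk^\perp/\vk$. In a frame with $\vell=\vk$, its
matrix is $C_{0i0j}$. Such forms make up a space of dimension $r$, where
\[
 r=\half N(N-3),\qquad c=r-(N-2)=\half(N-1)(N-4).
\]
The number $c$ is the excess of equations over unknowns in the condition
$\Omega_C(\vk)=0$. It equals $2,5,9$ for $N=5,6,7$, and $c>N$ exactly
when $N\geq7$.

\begin{definition}
  The direction $[\vk]$ is \textbf{aligned} with $C$ if
  $\Omega_C(\vk)=0$. It is \textbf{multiple} if the components of boost
  weight $1$ also vanish in a frame with $\vell=\vk$. A real tensor with
  no real aligned direction is of \textbf{type G}.
\end{definition}

The null rotations about $\vn$,
\[
 \hat\vell=\vell+z^j\vm_j-\half z^jz_j\,\vn,\qquad
 \hat\vn=\vn,\qquad \hat\vm_i=\vm_i-z_i\vn,
\]
compose by addition of the parameters $z$, which serve as affine
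coordinates on $Q$. We write $\Omega_C(z)$ for the matrix of alignment
polynomials $C(\hat\vell,\hat\vm_i,\hat\vell,\hat\vm_j)$.

Let $\vxi$ be null, and let $A$ be symmetric and trace-free with
$A\vxi=0$. The curvature of a plane wave is the Weyl tensor
\begin{equation}\label{eq:P}
 P[\vxi,A]_{abcd}=\xi_a\xi_cA_{bd}+\xi_b\xi_dA_{ac}
 -\xi_a\xi_dA_{bc}-\xi_b\xi_cA_{ad}.
\end{equation}
It depends on $A$ only through the induced form on $\vxi^\perp/\vxi$,
and it satisfies
\begin{equation}\label{eq:Peval}
 P[\vxi,A](\vk,x,\vk,y)=
 A\big((\vxi\cdot\vk)x-(\vxi\cdot x)\vk,\;
       (\vxi\cdot\vk)y-(\vxi\cdot y)\vk\big).
\end{equation}
By irreducibility, the real tensors \eqref{eq:P} span $\cW$.

\begin{proposition}\label{prop:indep}
  \begin{enumerate}
  \item[(a)] If $\vxi\cdot\vk\neq0$, every trace-free symmetric form on
    $\vk^\perp/\vk$ equals $\Omega_{P[\vxi,A]}(\vk)$ for some $A$.
  \item[(b)] For distinct $[\vk],[\vk']\in Q$, the map
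    $C\mapsto(\Omega_C(\vk),\Omega_C(\vk'))$ has rank $2r$ if
    $\vk\cdot\vk'\neq0$, and rank at least $2r-1$ otherwise.
  \item[(c)] In a real null frame, every polynomial in $t$ of degree at
    most $4$ with trace-free symmetric matrix coefficients equals
    $\Omega_C(t,0,\ldots,0)$ for some $C$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) Apply \eqref{eq:Peval} to $x,y$ orthogonal to $\vk$ and $\vxi$.

  (b) If $\vk\cdot\vk'\neq0$, use $P[\vk',A]+P[\vk,A']$ together with
  (a), noting that $[\vk]$ is aligned with $P[\vk,A']$. Otherwise, place
  $\vk$ and $\vk'$ in two mutually orthogonal hyperbolic planes, and
  consider the two commuting boosts of these planes. The components of
  $\Omega_C(\vk)$ span an $r$-dimensional space of functionals on
  $\cW_\Cset$, of weight $2$ for the first boost. Those of
  $\Omega_C(\vk')$ have weight $2$ for the second. A functional of
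  weight $(2,2)$ is a combination of components with two indices along
  $\vk$ and two along $\vk'$, so it is a multiple of
  $C(\vk,\vk',\vk,\vk')$. The two spaces therefore meet in dimension at
  most $1$.

  (c) Take $C=P[\vell,A]$ with $A\vn=0$. By \eqref{eq:Peval},
  $\Omega_C(t,0,\ldots,0)=\frac14t^4A'$, where $A'$ is the conjugate of
  $A$ by the reflection of $\vm_2$. Applying null rotations to $C$ gives
  all the polynomials $(t+a)^4A'$, and these span.
\end{proof}

\section{Aligned Weyl tensors.}
We first describe the exceptional set in the pointwise genericity
theorem. The lower bound on its codimension is the parameter count of
\cite{mcpp,milson}.

\begin{theorem}\label{thm:variety}
  For $N\geq5$, the tensors in $\cW_\Cset$ with an aligned direction
  form a closed irreducible cone of codimension $c$. Those with two
  distinct aligned directions have codimension at least $2c$. The degree
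  of the cone is the coefficient of $h^{N-2}$ in
  \begin{equation}\label{eq:degree}
    \frac{2\,(1+2h)^{N(N+1)/2}}{(1+h)^N(1+3h)^N}.
  \end{equation}
\end{theorem}
\begin{proof}
  Let $F$ be the bundle $\vk^\perp/\vk$ over $Q$, and let $E$ be the
  trace-free part of $S^2F^*\otimes\cO(2)$. By Proposition
  \ref{prop:indep}(a), $\Omega$ maps the trivial bundle
  $\cW_\Cset\times Q$ onto $E$. Its kernel $I$ is irreducible, of
  dimension $\dim\cW-c$. The cone in question is the projection of $I$.
  It is irreducible, and it is closed because $Q$ is projective.

  Non-orthogonal pairs of null directions depend on $2(N-2)$ parameters,
  and orthogonal pairs on one fewer. By Proposition \ref{prop:indep}(b),
  the triples $(C,[\vk],[\vk'])$ with both directions aligned and
  distinct have dimension at most $\dim\cW-2c$. This proves the second
  assertion. Since $c>0$, it also shows that the projection has
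  one-point fibres on a dense open subset of $I$. Hence the projection
  is birational onto its image, and the codimension is $c$.

  The projectivization of $I$ is cut out transversally in
  $\mathbb{P}\cW_\Cset\times Q$ by a section of $\cO(1)\boxtimes E$. Its
  class is thus $\sum_jH^{r-j}c_j(E)$, where $H$ is the hyperplane class
  of the first factor. Pushing forward shows that the degree is
  $\int_Qc_{N-2}(E)$. In K-theory we have $F^*=N\cO-\cO(1)-\cO(-1)$.
  Taking the symmetric square and removing the trace gives
  \[ E=\half N(N+1)\,\cO(2)-N\,\cO(1)-N\,\cO(3). \]
  With $h=c_1(\cO(1))$ and $\int_Qh^{N-2}=2$, this yields
  \eqref{eq:degree}.
\end{proof}

\begin{example}
  For $N=5$ the cone has codimension $2$ and degree $220$. For $N=6$ it
  has codimension $5$ and degree $5082$. For $N=4$, formula
  \eqref{eq:degree} gives $16$, which is the number of complex aligned
  directions found in \cite{milson}.
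\end{example}

We now pass to real tensors. Let $\cA\subset\cW$ be the closed set of
tensors with a real or complex aligned direction. The real points of a
complex variety have real dimension at most its complex dimension, so
$\cA$ has codimension at least $c$. Below, invariant means invariant
under the Lorentz group.

\begin{proposition}\label{prop:real}
  \begin{enumerate}
  \item[(a)] There is an invariant algebraic set $\cS\subset\cW$, of
    codimension at least $2c$, such that $\cA\setminus\cS$ is an embedded
    submanifold of codimension $c$. Each element of $\cA\setminus\cS$
    has exactly one aligned direction, and it is real.
  \item[(b)] There is a $C\in\cW$ with $\Omega_C(0)=0$ for which the
    differential of $z\mapsto\Omega_C(z)$ at $0$ is injective.
  \item[(c)] The tensors with three real aligned directions have
    codimension at least $3c$. Those with a multiple direction have
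    codimension at least $c+\frac13(N-1)(N-2)(N-3)$.
  \item[(d)] For $0<\nu<N-2$, the tensors such that $\Omega_C(\vk)$ has
    nullity at least $\nu$ for some complex $\vk$ have codimension at
    least $\half\nu(\nu+1)-(N-2)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Call a real aligned direction \emph{degenerate} if the differential of
  $\Omega_C$ there annihilates a line tangent to the sphere. Choose a
  frame in which the direction is $z=0$ and the line is the $z_2$-axis.
  By Proposition \ref{prop:indep}(c), a given direction and line impose
  $2r$ independent conditions. For a fixed direction the line depends on
  $N-3<r$ parameters, which proves (b). Letting the direction vary too,
  we see that the tensors with a degenerate direction have codimension
  at least $2c+1$.

  Let $\cS$ be the Zariski closure of the set of tensors having either a
  degenerate direction or two distinct complex aligned directions. Its
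  codimension is at least $2c$. Non-real aligned directions come in
  conjugate pairs, so an element of $\cA\setminus\cS$ has one aligned
  direction, which is real. The real points of $I$ form a manifold of
  dimension $\dim\cW-c$. Over $\cW\setminus\cS$, its projection is
  injective. It is proper because the sphere is compact, and it is an
  immersion by non-degeneracy. This proves (a).

  Three distinct real null directions span a Lorentzian $3$-space. Take
  $\vell,\vn,\vm_2$ in that space, with $[\vn]$ different from all
  three. The directions then lie on the $z_2$-axis, so they impose $3r$
  conditions by Proposition \ref{prop:indep}(c). They depend on $3(N-2)$
  parameters, which gives the first part of (c). The second part holds
  because there are $\frac13(N-1)(N-2)(N-3)$ independent components of
  boost weight $1$ \cite[Table 2]{opp}.

  Finally, the complex symmetric matrices of nullity at least $\nu$ form
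  an irreducible variety of codimension $\half\nu(\nu+1)$, on which the
  trace is not identically zero. The codimension is therefore the same
  among trace-free matrices, and (d) follows from Proposition
  \ref{prop:indep}(a).
\end{proof}

\section{Vacuum initial data.}
Let $\Sigma$ be a connected manifold of dimension $d=N-1\geq4$. We write
initial data as $u=(\gamma,\pi)$, where $\gamma$ is a Riemannian metric,
$K$ is the second fundamental form, and $\pi=K-(\tr K)\gamma$. The vacuum
constraints with cosmological constant $\Lambda$ are $\Phi(u)=0$, where
\[
 \Phi(u)=\Big(R_\gamma-|\pi|^2+\frac{(\tr\pi)^2}{d-1}-2\Lambda,\;
 \dv_\gamma\pi\Big).
\]
Every smooth solution $u$ has a maximal globally hyperbolic development
$M_u$ \cite{cbg}. An element of the kernel of the formal adjoint
$D\Phi_u^*$ is called a KID (Killing initial datum). KIDs correspond to
the Killing vectors of $M_u$ \cite{moncrief}.

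\begin{definition}
  The space $\cV$ of smooth solutions of $\Phi(u)=0$ is defined in two
  cases.

  In the \textbf{asymptotically flat case}, $\Lambda=0$, and outside a
  compact set $\Sigma$ consists of finitely many ends, each the exterior
  of a ball in $\Rset^d$. We fix $0<\tau<d-2$ and require
  \[
   \partial^j(\gamma-\delta)=o(|x|^{-\tau-j}),\qquad
   \partial^j\pi=o(|x|^{-\tau-1-j}),\qquad j=0,1,2,\ldots
  \]
  The topology is given by the corresponding weighted supremum norms.

  In the \textbf{closed case}, $\Sigma$ is compact without boundary and
  $\Lambda$ is arbitrary. We take the solutions with no non-zero KID, in
  the $C^\infty$ topology.
\end{definition}

The absence of KIDs is an open condition \cite[Proposition 4.2]{bcs}.
Thus $\cV$ is completely metrizable in both cases, and its residual
subsets are dense.

Fix $0<\alpha<1$. Let $B^k_\sigma$ be the completion of the smooth,
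compactly supported tensor fields of a given type in the weighted
$C^{k,\alpha}$ norm. On an end, this norm is the supremum over large $R$
of $R^\sigma\|f(R\,\cdot)\|_{C^{k,\alpha}(1\leq|y|\leq2)}$. In the
closed case the weight is omitted. Perturbations of $u$ lie in
$\cX^k=B^{k+2}_\tau\times B^{k+1}_{\tau+1}$, and $\Phi$ is a smooth map
into $\cY^k=B^k_{\tau+2}$. The topology of $\cV$ is induced by
$\cX^\infty=\bigcap_k\cX^k$.

The following form of the implicit function argument of \cite{fm,cs} is
the one we need.

\begin{proposition}\label{prop:solve}
  Let $u\in\cV$. There are a neighbourhood $\cU$ of $0$ in $\cX^0$, a
  constant $b$, and a continuous map $\Psi:\cU\cap\cX^\infty\to\cV$ with
  \begin{equation}\label{eq:est}
   \|\Psi(\zeta)-u-\zeta\|_{\cX^0}\leq b\,\|\Phi(u+\zeta)\|_{\cY^0}.
  \end{equation}
  On finite-dimensional subspaces, $\Psi-u$ is smooth as a map into
  every $\cX^k$.
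\end{proposition}
\begin{proof}
  For a function $\phi$ and a vector field $X$, put
  \[ T(\phi,X)=(\phi\gamma,\;\mathcal{L}_X\gamma-(\dv X)\gamma),\qquad
     L=D\Phi_u\circ T. \]
  The principal part of $L$ is $(-(d-1)\Delta\phi,\Delta X)$. On an end,
  its coefficients of order $j$ differ from the Euclidean ones by
  $O(|x|^{j-2-\tau})$. Since $0<\tau<d-2$, the standard weighted
  elliptic theory \cite{bartnik,lp} shows that
  $L:B^{k+2}_\tau\to\cY^k$ is Fredholm.

  Suppose that a functional $w$ on $\cY^0$ annihilates the range of $L$
  and also $D\Phi_u\zeta$ for all smooth, compactly supported $\zeta$.
  Then $w$ is a distribution with $L^*w=0$, so it is smooth, and it is a
  KID. In the closed case, $w=0$ by hypothesis. In the asymptotically
  flat case, interior estimates on dyadic annuli give
  $\partial^jw=O(|x|^{-\sigma-j})$ with $\sigma=d-2-\tau>0$. The KID
  equations express $\partial^2w$ linearly in terms of $w$ and
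  $\partial w$ \cite[(5.3)--(5.5)]{bcs}, and give
  \[ |\partial^2w|\leq\mathrm{const}\,
     \big(|x|^{-\tau-1}|\partial w|+|x|^{-\tau-2}|w|\big). \]
  Let $\mu(R)=\sup_{|x|\geq R}|x|^\sigma(|w|+|x||\partial w|)$.
  Integrating twice from infinity gives
  $\mu(R)\leq\mathrm{const}\,R^{-\tau}\mu(R)$, so $w$ vanishes far out.
  The same equations are a linear ODE for $(w,\partial w)$ along any
  curve, so again $w=0$.

  Hence there is a finite-dimensional space of smooth, compactly
  supported perturbations $\zeta'$ that $D\Phi_u$ maps isomorphically
  onto a complement of the range of $L$. Restrict $(\phi,X)$ to a closed
  complement of $\ker L$. We obtain a bounded right inverse of $D\Phi_u$
  of the form $Gf=T(\phi,X)+\zeta'$. By elliptic regularity it maps
  $\cY^k$ boundedly into $\cX^k$ for all $k$.

  By the implicit function theorem, for small $\zeta\in\cX^0$ the
  equation $\Phi(u+\zeta+Gf)=0$ has a unique small solution
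  $f\in\cY^0$, and $\|f\|\leq\mathrm{const}\,\|\Phi(u+\zeta)\|$. Set
  $\Psi(\zeta)=u+\zeta+Gf$. If $\zeta\in\cX^\infty$, the equation is a
  quasilinear second-order system for $(\phi,X)$ with smooth
  coefficients. Its leading coefficients involve no derivatives of the
  unknowns and are close to those of $L$, so it is elliptic. Schauder
  estimates, on dyadic annuli in the ends, give $f\in\cY^k$ for all $k$.
  They also show that the derivative in $f$, which is invertible on
  $\cY^0$, is invertible on each $\cY^k$. The implicit function theorem
  in $\cY^k$, together with uniqueness, now gives the continuity and
  smoothness asserted. Finally, $D\Phi$ remains surjective near $u$, so
  in the closed case $\Psi(\zeta)$ has no KIDs.
\end{proof}

In a chart of $\Sigma$, consider the frame formed by the unit normal and
the Gram--Schmidt frame of the coordinates. Let $\bC(u)(x)\in\cW$ denote
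the Weyl tensor of $M_u$ at $x\in\Sigma$ in this frame. The Gauss and
Codazzi equations give the components with at most one normal index, and
trace-freeness gives the rest. We use these formulas to define $\bC(u)$
as a rank $4$ tensor for all data. Both $\bC$ and $\Phi$ then have the
form
\begin{equation}\label{eq:form}
 a_1(\gamma)\,\partial^2\gamma+a_2(\gamma)\,\partial\pi
 +q_\gamma(\partial\gamma,\pi)+\Lambda\,a_0(\gamma),
\end{equation}
with $q_\gamma$ quadratic. We write $\bC'$ and $\Phi'$ for their
linearizations at the flat data $(\delta,0)$ with $\Lambda=0$.

For a unit vector $e\in\Rset^d$, let $\vxi_e$ be the null covector
$e\cdot dx-dt$. Every tensor \eqref{eq:P} can be written as
$P[\vxi_e,A]$ with $A$ spatial, trace-free, and $Ae=0$. By a
\emph{model} we mean an affine map $\Rset^d\to\cW$ of the form
\begin{equation}\label{eq:model}
 \bM(y)=C_0+\sum_j(e_j\cdot y)\,P[\vxi_{e_j},A_j],\qquad C_0\in\cW.
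\end{equation}

\begin{proposition}\label{prop:model}
  For every model there are smooth symmetric tensors $h,\kappa$ on
  $\Rset^d$, supported in $|y|\leq2$, such that $\Phi'(h,\kappa)=0$
  everywhere and $\bC'(h,\kappa)=\bM$ for $|y|\leq1$.
\end{proposition}
\begin{proof}
  The wave $A\,f(e\cdot y-t)$ solves the linearized vacuum equations.
  Its data are $(Af,-\half Af')$, and its linearized Weyl tensor is
  $-\half f''P[\vxi_e,A]$. Since the tensors \eqref{eq:P} span $\cW$, a
  finite sum of such waves with quadratic and cubic $f$ produces $\bM$.

  Pairs of trace-free, divergence-free tensors lie in the kernel of
  $\Phi'$. It therefore suffices to extend any tensor $Af(e\cdot y)$
  from the unit ball to one of this kind with support in $|y|\leq2$. We
  use a Weyl-type potential, as in \cite{tafel}. Let $W$ be the
  trace-free part, in Euclidean $\Rset^d$, of the tensor \eqref{eq:P}
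  with $e$ in place of $\vxi$. That tensor has Ricci contraction $A$,
  and so
  \[ W_{\mu\nu\rho\sigma}e^\nu e^\sigma=\frac{d-3}{d-2}\,A_{\mu\rho}. \]
  For any function $\chi$, the tensor
  $W_{\mu\nu\rho\sigma}\partial^\nu\partial^\sigma\chi$ is symmetric,
  trace-free and divergence-free. Take for $\chi$ a cut-off of
  $\tilde f(e\cdot y)$, where $\tilde f''=\frac{d-2}{d-3}f$.
\end{proof}

Any model can be reproduced to first order, at a small scale, in any
datum.

\begin{proposition}\label{prop:shrink}
  Let $u\in\cV$, and take coordinates centred at a point of $\Sigma$
  with $\gamma(0)=\delta$. For $(h,\kappa)$ as above, put
  $\zeta_\epsilon(x)=(\epsilon^2h(x/\epsilon),\,\epsilon\kappa(x/\epsilon))$.
  Then, uniformly for $|y|\leq1$,
  \[
   \lim_{\epsilon\to0}\;\frac{d}{ds}\Big|_{s=0}
   \bC\big(\Psi(s\zeta_\epsilon)\big)(\epsilon y)=\bM(y).
  \]
\end{proposition}
\begin{proof}
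  By \eqref{eq:form}, at $x=\epsilon y$ we have
  \[
   D\Phi_u\zeta_\epsilon=\Phi'(h,\kappa)(y)+O(\epsilon),\qquad
   D\bC_u\zeta_\epsilon=\bC'(h,\kappa)(y)+O(\epsilon),
  \]
  and the $y$-derivatives of the remainders are also $O(\epsilon)$. Thus
  $D\Phi_u\zeta_\epsilon$ is $O(\epsilon)$ and its $x$-derivatives are
  $O(1)$, so its norm in $\cY^0$ is $O(\epsilon^{1-\alpha})$. Divide
  \eqref{eq:est} for $s\zeta_\epsilon$ by $s$, and let $s\to0$. The
  derivative of $\Psi(s\zeta_\epsilon)$ differs from $\zeta_\epsilon$ by
  $O(\epsilon^{1-\alpha})$ in $\cX^0$. This difference contributes
  $O(\epsilon^{1-\alpha})$ to $D\bC_u$.
\end{proof}

\section{Transversality.}
Let $Z\subset\cW$ be an invariant embedded submanifold. We say that the
Weyl tensor of a spacetime is \emph{transverse} to $Z$ at $p$ if, in an
orthonormal frame, either $C(p)\notin Z$ or
\[ \{\nabla_XC(p):X\in T_pM\}+T_{C(p)}Z=\cW. \]
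Infinitesimal Lorentz transformations of $C(p)$ are tangent to $Z$. The
condition is therefore ordinary transversality of the components of $C$
in any local orthonormal frame field. If it holds everywhere, the points
where $C\in Z$ form an embedded submanifold with the same codimension as
$Z$. There are no such points if that codimension exceeds $N$.

We shall use Cauchy stability in its standard local form
\cite[Section 5.3]{fr}, \cite{ringstrom}. Let $u_s$ be smooth vacuum
data converging to $u$ in $C^\infty$ on compact sets, and let
$O\subset M_u$ be open and relatively compact. For $u_s$ close to $u$
there are vacuum metrics $g_s$ on $O$ that converge smoothly to the
metric $g$ of $M_u$. Each $(O,g_s)$ embeds isometrically in $M_{u_s}$,
meeting $\Sigma$ in $\Sigma\cap O$, on which the embedding is the
identity. If $u_s$ is a smooth finite-dimensional family, $g_s$ may be
taken smooth in $s$. This is the dependence on data of solutions of the
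reduced Einstein equations, in the wave-map gauge defined by $g$.

The perturbations of the previous section act at points of $\Sigma$. To
reach the other points we move the Cauchy surface.

\begin{proposition}\label{prop:slice}
  Let $\Sigma$ be a spacelike Cauchy surface of a spacetime $M$.
  \begin{enumerate}
  \item[(a)] If $\psi$ is a compactly supported diffeomorphism of $M$
    and $\psi(\Sigma)$ is spacelike, then $\psi(\Sigma)$ is a Cauchy
    surface.
  \item[(b)] Every $p\in M$ lies on such a surface $\psi(\Sigma)$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) An inextendible causal curve leaves the support of $\psi$ in both
  directions. So it begins in $\psi(I^-(\Sigma))$ and ends in
  $\psi(I^+(\Sigma))$. The connected spacelike surface $\psi(\Sigma)$
  separates these sets, and future-directed causal curves always cross
  it in the same direction. Hence the curve crosses it exactly once.

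  (b) We use two results of Bernal and S\'anchez
  \cite[Theorems 1.1 and 1.2]{bs}. First, $M=\Rset\times\Sigma$ with
  $\partial_t$ timelike, spacelike Cauchy level sets, and
  $\Sigma=\{t=0\}$. Second, a compact, acausal, spacelike submanifold
  with boundary, not necessarily connected, lies in a spacelike Cauchy
  surface.

  We may assume $t(p)>0$. Choose $q\in I^+(p)$ and a closed disc
  $D\subset I^-(q)$ around $p$ in the level set of $t$. Choose a compact
  domain $\Sigma_0\subset\Sigma$ containing $J^-(q)\cap\Sigma$, and a
  closed collar $D'\subset\Sigma_0$ of its boundary that misses
  $J^-(q)$. (If $\Sigma$ is closed, take $\Sigma_0=\Sigma$ and $D'$
  empty.) Then $D\cup D'$ is acausal, so it lies in a spacelike Cauchy
  surface. That surface is a smooth graph $t=\theta(x)$, with $\theta=0$
  on $D'$. Redefine $\theta$ to be $0$ outside $\Sigma_0$. The new graph
  is smooth and spacelike, and it contains $p$. It is the image of
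  $\Sigma$ under $\psi(t,x)=(t+\chi(t)\theta(x),x)$, where $\chi$ is a
  slowly varying cut-off with $\chi(0)=1$.
\end{proof}

\begin{proposition}\label{prop:local}
  Let $u\in\cV$, and let $O\subset M_u$ be a relatively compact open
  neighbourhood of $p$. There are a neighbourhood $O_p\subset O$ of $p$
  and a sequence $u_k\to u$ in $\cV$ with the following property. There
  are metrics $g_k\to g$ on $O$, embedded in $M_{u_k}$ compatibly with
  $\Sigma$, whose Weyl tensors are transverse to $Z$ throughout $O_p$.
\end{proposition}
\begin{proof}
  Let $\Sigma'=\psi(\Sigma)$ pass through $p$, and enlarge $O$ to
  contain the support of $\psi$. Identify $\Sigma'$ with $\Sigma$ by
  $\psi$. The data $u'$ induced on $\Sigma'$ agree with $u$ outside a
  compact set. In the closed case they have no KIDs, since $M_u$ has no
  Killing vectors. So $u'\in\cV$.

  Apply Proposition \ref{prop:shrink} to $u'$ at $p$, with the constant
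  models given by a basis of $\cW$, and fix $\epsilon$ small. This gives
  perturbations $\zeta_a$ such that, for the family
  $u'_s=\Psi(\sum_a s_a\zeta_a)$, the map $s\mapsto\bC(u'_s)(p)$ has
  invertible differential at $0$. Cauchy stability gives a smooth family
  $g_s$ on $O$, embedded in the developments of the $u'_s$.

  In such a development, extend $\psi$ by the identity outside $O$. For
  small $s$ the surface $\psi^{-1}(\Sigma')$ is spacelike, and hence
  Cauchy by Proposition \ref{prop:slice}(a). Let $u_s$ be the data
  induced on it. They equal $u'_s$ outside a fixed compact set, and they
  converge smoothly to $u$ on compact sets. Thus $u_s\to u$ in $\cV$. By
  maximality, $(O,g_s)$ embeds in $M_{u_s}$.

  Near $p$, choose $g_s$-orthonormal frames that depend smoothly on $s$
  and agree at $p$ with those defining $\bC(u'_s)$. The components of
  the Weyl tensor give a map $(s,p')\mapsto C_s(p')\in\cW$. It is a
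  submersion at $(0,p)$, and so on a product neighbourhood
  $\{|s|<s_0\}\times O_p$. By the parametric transversality theorem,
  $C_s$ is transverse to $Z$ on $O_p$ for almost every such $s$.
\end{proof}

\begin{theorem}\label{thm:transverse}
  Let $Z\subset\cW$ be an invariant embedded submanifold. For a residual
  set of $u\in\cV$, the Weyl tensor is transverse to $Z$ at every point
  of $M_u$.
\end{theorem}
\begin{proof}
  Let $\exp_u(x,t)$ be the point at proper time $t$ along the geodesic
  normal to $\Sigma$ at $x$. Every point of $M_u$ has this form
  \cite[Theorem 14.44]{oneill}. Cover $\Sigma$ by countably many charts.
  In each chart, transport the frame defining $\bC(u)$ in parallel along
  these geodesics. Let
  $J_u(x,t)\in\cW\times\operatorname{Hom}(V,\cW)$ be the components of
  $(C,\nabla C)$ at $\exp_u(x,t)$. The values of $J_u$ that violate
  transversality form a closed subset of the manifold
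  $Z\times\operatorname{Hom}(V,\cW)$. This subset is a countable union
  of compact sets $\cE_j$.

  For each chart, take a countable family of compact boxes $\Pi$ in the
  variables $(x,t)$ whose interiors form a basis. By Cauchy stability,
  the set of $u$ for which $\exp_u$ is defined on $\Pi$ is open, and on
  it $J_u|_\Pi$ depends continuously on $u$. The subset $\cB_{\Pi,j}$
  where $J_u(\Pi)$ meets $\cE_j$ is therefore locally closed. Hence the
  points of $\cB_{\Pi,j}$ that are not interior form a nowhere dense
  set. Remove all these sets from $\cV$. (This device is the one in
  Fort's theorem on semicontinuous maps \cite{fort}.)

  Suppose that $u$ lies in the remaining residual set and that
  transversality fails at $p=\exp_u(x,t)$. Then $J_u(x,t)\in\cE_j$ for
  some $j$. Apply Proposition \ref{prop:local} with $O$ containing the
  geodesic from $x$ to $p$. Choose $\Pi\ni(x,t)$ so small that the
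  corresponding geodesics lie in $O$ and end in $O_p$. For large $k$,
  the same is true for $g_k$, and so $u_k\notin\cB_{\Pi,j}$. But $u$
  belongs to $\cB_{\Pi,j}$, and hence to its interior. This contradicts
  $u_k\to u$.
\end{proof}

\section{Generic vacuum spacetimes.}
Transversality limits the size of the set where aligned directions
occur. For $N=5,6$ we also need a way to force that set to be non-empty.

\begin{proposition}\label{prop:stable}
  Let $N=5$ or $6$. There are a model $\bM$, a $c$-dimensional subspace
  $U\subset\Rset^d$, and $\delta_0>0$ with the following property.
  Suppose that $\tilde\bM$ is a continuous map from the closed unit ball
  to $\cW$ with $\sup|\tilde\bM-\bM|<\delta_0$. Then every plane
  $y_0+U$, with $y_0\perp U$ and $|y_0|\leq\half$, contains a point
  where $\tilde\bM$ has a real aligned direction.
\end{proposition}
\begin{proof}
  Take $C_0$ as in Proposition \ref{prop:real}(b). The image of the
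  differential of $\Omega_{C_0}$ at $0$ has codimension $c$. In these
  dimensions $c\leq d$, so we can choose linearly independent unit
  vectors $e_1,\ldots,e_c$ with $\vxi_{e_j}\cdot\vell\neq0$. Let $U$ be
  their span. By Proposition \ref{prop:indep}(a), we can choose the
  $A_j$ so that the forms $\Omega_{P[\vxi_{e_j},A_j]}(\vell)$ span a
  complement of that image. Define $\bM$ by \eqref{eq:model}.

  The map $(y,z)\mapsto\Omega_{\bM(y)}(z)$, from $U\times\Rset^{N-2}$ to
  $\Rset^r$, has a non-degenerate zero at the origin. It therefore has
  degree $\pm1$ on a small ball, and every uniformly close continuous
  map has a zero in that ball. Since $\bM(y_0+y)=\bM(y)$, this applies
  to $(y,z)\mapsto\Omega_{\tilde\bM(y_0+y)}(z)$.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $N\geq5$. In both the asymptotically flat and the closed case,
  there is a residual set of $u\in\cV$ for which $M_u$ has the following
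  properties.
  \begin{enumerate}
  \item[(a)] If $N\geq7$, no point has a real or complex aligned
    direction. Moreover, the nullity $\nu$ of $C_{0i0j}$, in any real or
    complex null frame at any point, satisfies $\nu(\nu+1)\leq4(N-1)$.
  \item[(b)] If $N=6$, the points with an aligned direction form a
    closed subset that is an embedded one-dimensional submanifold. At
    each of them the direction is unique, real, and not multiple.
  \item[(c)] If $N=5$, there is a closed exceptional set, a finite union
    of submanifolds of dimension at most one. Outside it, the points
    with an aligned direction form an embedded three-dimensional
    submanifold, along which the direction is unique and real. No point
    of $M_u$ has a multiple direction or more than two real aligned
    directions.
  \end{enumerate}
  Furthermore, let $N=5$ or $6$ in the asymptotically flat case. Then a
  dense open set of data have a real aligned direction at some point of
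  $\Sigma$. For a residual set of data, the submanifold in {\rm(b)} and
  the three-dimensional submanifold in {\rm(c)} are non-empty.
\end{theorem}
\begin{proof}
  An invariant semialgebraic set lies in an invariant algebraic set of
  the same dimension, namely its Zariski closure. By successively
  removing singular loci, the latter is a finite union of invariant
  embedded submanifolds \cite[Sections 2.8 and 3.3]{bcr}. Apply Theorem
  \ref{thm:transverse} to the submanifolds obtained in this way from
  $\cA$, from $\cS$, and from the sets in Proposition
  \ref{prop:real}(c),(d). Apply it also to $\cA\setminus\cS$. For a
  residual set of data, the Weyl tensor is transverse to all of them. In
  particular, it avoids each of these sets whose codimension exceeds
  $N$.

  If $N\geq7$, then $c>N$, so $\cA$ is avoided and $\nu<N-2$. The set in
  Proposition \ref{prop:real}(d) is avoided when
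  $\half\nu(\nu+1)-(N-2)>N$. This proves (a). If $N=6$, then $\cS$ has
  codimension at least $10$ and the tensors with a multiple direction
  have codimension at least $25$. Both sets are avoided, and
  $\cA\setminus\cS$ has codimension $5$, which proves (b). If $N=5$,
  then $\cA\setminus\cS$ has codimension $2$ and $\cS$ has codimension
  at least $4$. The two sets in Proposition \ref{prop:real}(c) have
  codimension at least $6$ and $10$. This proves (c), with the preimage
  of $\cS$ as the exceptional set.

  Now let $N=5$ or $6$, and take $\bM$ and $\delta_0$ from Proposition
  \ref{prop:stable}. Let $\cV_0$ be the set of $u\in\cV$ such that
  \begin{equation}\label{eq:open}
   \sup_{|y|\leq1}\big|\mu\,\bC(u)(x_0+\lambda y)-\bM(y)\big|<\delta_0
  \end{equation}
  for some chart, some point $x_0$, and some $\lambda,\mu>0$. This set
  is open, and each of its elements has a real aligned direction at a
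  point of $\Sigma$. If $N=5$, the points with a real aligned direction
  project onto a set containing a disc in the $2$-plane $U^\perp$. By
  Sard's theorem they cannot all lie in the exceptional set of (c). It
  remains to show that $\cV_0$ is dense in the asymptotically flat case.

  Let $u\in\cV$, and let $(h,\kappa)$ correspond to $\bM$ by Proposition
  \ref{prop:model}. In one end, choose points $x_R$ with $|x_R|=4R$, and
  put
  \[
   \zeta_R(x)=\big(R^{-\tau}h(y),\;R^{-\tau-1}\kappa(y)\big),\qquad
   x=x_R+Ry.
  \]
  As $R\to\infty$, the family $\zeta_R$ is bounded in every $\cX^k$.
  Given a neighbourhood of $u$, we can therefore fix $s>0$ so that
  $u_R=\Psi(s\zeta_R)$ is defined and lies in that neighbourhood for all
  large $R$.

  On $|y|\leq2$, the data $u+s\zeta_R$ have the form
  \[
   \big(\delta+R^{-\tau}(sh+h_R),\;R^{-\tau-1}(s\kappa+\kappa_R)\big),
  \]
  where $h_R,\kappa_R\to0$ with all their $y$-derivatives, by the decay
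  of $u$. We have $\Phi(u)=0$ and $\Phi'(h,\kappa)=0$. So by
  \eqref{eq:form}, $\Phi(u+s\zeta_R)$ and its $y$-derivatives are
  $O(R^{-2\tau-2})$ on this ball. Elsewhere $\Phi(u+s\zeta_R)$ vanishes.
  Its norm in $\cY^0$ is thus $O(R^{-\tau})$, and \eqref{eq:est} gives
  $\|u_R-u-s\zeta_R\|_{\cX^0}=O(R^{-\tau})$. Using \eqref{eq:form} once
  more, we obtain
  \[
   R^{\tau+2}\,\bC(u_R)(x_R+Ry)\longrightarrow s\,\bM(y)
  \]
  uniformly for $|y|\leq1$. Hence $u_R\in\cV_0$ for large $R$.
\end{proof}

Thus a generic asymptotically flat vacuum spacetime is everywhere of
type G if and only if $N\geq7$. In the closed case, the density argument
above is not available, and we do not claim that the submanifolds in (b)
and (c) are generically non-empty. The bound $N\geq7$ is nevertheless
sharp there too.

\begin{example}
  Let $N=5$ or $6$, and let $\Sigma=H^d/\Gamma$ be a closed hyperbolic
  manifold. The data $u$ with $K=\gamma$ and $\Lambda=0$ are induced on
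  the quotient of the unit hyperboloid in Minkowski space. A KID would
  lift to a $\Gamma$-invariant element of the Poincar\'e algebra. There
  is no non-zero such element, because $\Gamma$ is Zariski dense in the
  connected Lorentz group. So $u\in\cV$, and $\bC(u)=0$. Apply
  Proposition \ref{prop:shrink} to the model of Proposition
  \ref{prop:stable}, and fix $\epsilon$ small. Then
  $\Psi(s\zeta_\epsilon)$ satisfies \eqref{eq:open}, with
  $\lambda=\epsilon$ and $\mu=1/s$, for all small $s>0$. Arbitrarily
  close to $u$ there is therefore an open set of vacuum data, none of
  whose developments is everywhere of type G.
\end{example}

\end{document}
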